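# Probing Twice: Capacity with Two Rounds of State Probing Cannot Be Approximated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a discrete memoryless channel with i.i.d. states whose encoder may probe the states in two rounds. The encoder chooses probing actions from the message, looks at all the answers, probes again, and then generates the channel input. The decoder only reads the channel output. For one round the capacity has a single-letter formula, and we show that this formula survives arbitrary adaptivity as long as no state is probed twice. Our main result is that a second probe changes the problem completely: for any $\epsilon>0$, no algorithm can tell channels of capacity at most $\epsilon$ from channels of capacity at least $1/\epsilon$. Hence multi-round probing, and coding for action-dependent states in three or more stages, have no computable finite-letter capacity formula. Every computable inner or outer bound is arbitrarily loose on some channel. The proof constructs channels on which a good encoder must wire its channel uses into a finite graph, and then applies the undecidability theorem of Bowen, Chapman, Lubotzky and Vidick.

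## I. Introduction

Single-letter formulas have covered each step in the study of a sender who knows the channel state. Shannon [1] treated states known causally. Prompted by memories with defective cells [2], Gel'fand and Pinsker [3] and Heegard and El Gamal [4] treated states known non-causally. Weissman [5] added an earlier coding stage, in which message-dependent actions shape the states. Asnani, Permuter and Weissman [6] used actions to *acquire* state information, and called the resulting limit the probing capacity.

In these models the encoder collects its state information in one batch. A memory controller, however, may read all cells coarsely and then decide what to measure next. The extension to more than two coding stages was raised in [5], and the first open question of [6] asks what is gained when actions depend on states already sampled. Choudhuri and Mitra [7] showed that nothing is gained in a single left-to-right sweep. Several stages have been studied under a reconstruction requirement [8] and for particular rewritable memories [9]. If each channel use is finished before the next is touched, Shannon strategies suffice [10].

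This paper shows that the general multi-stage problem has no computable answer. The failure occurs at the first case beyond [5], [6], and it is not limited to exact formulas. An algorithm cannot even separate nearly useless channels from arbitrarily good ones.

Uncomputability is known for channels with memory [11], for the solvability of network coding [12], and for a restricted entanglement-assisted zero-error capacity [13]. Our channels are classical and memoryless, with one sender, one passive receiver and vanishing error probability. The source of undecidability is the theorem of [14], [15], which builds on $\mathrm{MIP}^*=\mathrm{RE}$ [16]. We also use the Friedgut–Kalai–Naor theorem [17] and Marton's coupling inequality [18]. Three familiar ideas are adapted and proved in the form we need: turning minimum output entropy into capacity by a shift [19], seeded maps that no input can compress for many seeds, as in Kakeya sets and mergers [20], and distributed leftover hashing [21]. The main new step is to extract a finite graph from an arbitrary encoding strategy of nearly minimal output entropy.

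Section II gives the model and the results. Section III relates the capacity to a minimum output entropy. Section IV builds the hard instances, and Section V proves the converse for them. Section VI concludes with open questions.

## II. To Probe Once or to Probe Twice

We write $[n]=\{1,\dots,n\}$, $X^n=(X_1,\dots,X_n)$ and $X_T=(X_t)_{t\in T}$. All channel alphabets are finite. Logarithms are to base 2, except in Section V and Appendix B.

### A. Problem Setup

A *two-round probing channel* consists of a state distribution $P_S$, observation maps $o_1(s,a_1)$ and $o_2(s,a_2)$, and a channel $P_{Y|X,S}$. All probabilities are rational. The states are i.i.d. and independent of the uniform message $M$. A code consists of:

- *First Probing Logic:* actions $A_1^n(M)$, which return $O_{1,i}=o_1(S_i,A_{1,i})$.
- *Second Probing Logic:* actions $A_2^n(M,O_1^n)$, which return $O_{2,i}=o_2(S_i,A_{2,i})$.
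- *Encoding:* inputs $X^n(M,O_1^n,O_2^n)$.
- *Decoding:* an estimate $\hat M(Y^n)$.

As in [6], the actions affect only what the encoder learns. We need no cost constraint. The capacity $C$ is the supremum of the rates achievable with vanishing average error probability.

### B. Probing Capacity

With one round and one observation map $o$, the capacity is [5], [6, Theorem 2]

$$\max\,[\,I(A,U;Y)-I(U;O|A)\,],\tag{1}$$

where the maximum is over $P_AP_S\mathbf 1_{\{O=o(S,A)\}}P_{U,X|A,O}P_{Y|X,S}$. We first extend [7] from a fixed order of probing to an arbitrary one.

**Theorem 1.** *Suppose each state is probed once, and the encoder chooses both the next position and its action from the message and all earlier answers. The capacity is still (1).*

*Proof.* Only the converse is needed. Let $J_t,A_t,O_t$ be the position, action and answer at step $t$. Let $Y_{>t}$ be the outputs at the positions still unprobed after step $t$. Put
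$$U_t=(M,O^{t-1},Y_{>t}),\qquad \Psi_t=H(O^t,Y_{>t}|M).$$
Then $\Psi_0=H(Y^n|M)$, $\Psi_n=\sum_tH(O_t|A_t)$, and
$$\Psi_{t-1}-\Psi_t=H(Y_{J_t}|U_t)-H(O_t|U_t).$$
Take an independent uniform step $Q$, and let $U=(Q,U_Q)$, $A=A_Q$, $O=O_Q$ and $(S,X,Y)=(S_{J_Q},X_{J_Q},Y_{J_Q})$. The law of $Y$ is the average law of the $Y_i$, so
$$I(M;Y^n)\le n[H(Y)-H(Y|U)+H(O|U)-H(O|A)].$$
Since $U$ determines $A$, the bracket is the objective in (1). The state $S$ is independent of $A$. Given the message and all answers, the states are independent, and each has the posterior given by its own action and answer. So the joint law has the required form, and Fano's inequality completes the proof. ∎

Our main result concerns a second probe.

**Theorem 2.** *Fix $0<\epsilon<1$. There is no algorithm that accepts every two-round probing channel with $C\le\epsilon$ and accepts none with $C\ge1/\epsilon$. This holds even if the algorithm may run forever on channels it does not accept, and even if $S$ is uniform and $Y$ is a function of $(X,S)$.*

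**Note 1 (No approximation).** In particular, $C$ cannot be computed to within any fixed factor, any fixed number of bits, or both together.

**Note 2 (No finite-letter formula).** Call a function $R$ of the channel *effective* if an algorithm lists all rationals greater than $R$. The usual finite-letter expressions are effective. They maximize information quantities under finitely many closed constraints, with computable bounds on the number of letters and on the auxiliary alphabets.

- If $R\le C$ is effective, some channel has $R<2\epsilon$ and $C\ge1/\epsilon$.
- If $R\ge C$ is effective, some channel has $R\ge1/\epsilon$ and $C\le\epsilon$.

Otherwise the test "$R<2\epsilon$", or the test "$R<1/\epsilon$", would contradict Theorem 2.

**Note 3 (Multi-stage coding).** Two-round probing is a special case of coding for action-dependent states in three stages. Theorem 2 therefore applies to every number of stages beyond the two in [5].

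## III. From Minimum Output Entropy to Two-Round Probing

A *two-stage source* consists of i.i.d. cells. Each cell has three independent uniform variables: an early state $E$, a late state $B$ and a noise $\Xi$. It takes an action $A$, and an input $X$ from a nonempty set of *legal* inputs that depends on $B$. It emits
$$Z=\varphi(E,A,B,X,\Xi)\in\mathcal Z.$$
An *$n$-cell strategy* chooses actions $A^n(E^n)$ and legal inputs $X^n(E^n,B^n)$. Define
$$H^*=\inf_n\ \min_{\text{strategies}}\ \frac1nH(Z^n),\qquad c=4+2\log|\mathcal Z|.$$
Conditioning on an event that is not too rare cannot lower this entropy by much.

**Lemma 1.** *Fix an $n$-cell strategy, a set $\mathcal I\subseteq[n]$, and an event $\mathcal E$ determined by $(E^n,B^n,\Xi^n)$ with $P(\mathcal E)=e^{-n\delta}$. Then*
$$H(Z_{\mathcal I}\mid\mathcal E)\ge|\mathcal I|H^*-c\,n\,\delta^{1/4}.$$

The proof is in Appendix A.

**Theorem 3.** *From a two-stage source, positive integers $\nu,b$ and a rational $p\in(0,1]$, one can construct a two-round probing channel such that*
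$$C\ge pb(\nu-H^*),\qquad\text{and}\qquad C\le p\,(5+c\,b^{3/4})\ \text{ if }\ \nu\le H^*.$$

*Proof.* One channel use contains $b$ source cells. Its state has these independent parts:

- the variables $(E^b,B^b,\Xi^b)$;
- a flag that is on with probability $p$, generated from a uniform variable;
- a uniformly random function $\Phi:\mathcal Z^b\to\{0,1\}^{b\nu}$ and a uniform string $\Xi'\in\{0,1\}^{b\nu}$;
- one key, uniform on $[b\nu]$, for every possible action of either round.

The first action is a string $a_1\in\{0,1\}^{b\nu}$. It returns the flag, $E^b$ and the key of $a_1$. The second action $a_2$ is a $b$-tuple of source actions. It returns $B^b$ and the key of $a_2$. The channel input names two actions $a_1',a_2'$, a key for each, and $b$ source inputs. It is *valid* if both keys are right and the source inputs are legal.

If the flag is off, $Y=*$. Otherwise $Y=(\Phi,Y')$. For a valid input, $Y'=a_1'\oplus\Phi(Z^b)$, where $Z^b$ is computed with the actions $a_2'$. For an invalid input, $Y'=\Xi'$.

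*Achievability:* Fix an $n_0$-cell strategy with entropy per cell below $H^*+\delta$. Draw the first actions for each message independently and uniformly. After the first round the encoder knows the flags. It applies the strategy to successive groups of $n_0$ cells in the flagged uses, and sends valid inputs.

Suppose $n$ uses are flagged. With high probability the source outputs lie in a set of at most $2^{nb(H^*+2\delta)}$ sequences. The decoder knows the functions $\Phi$. A wrong codeword is consistent with its observation and some sequence in this set with probability at most $2^{-nb(\nu-H^*-2\delta)}$. The flagged fraction tends to $p$, so the union bound gives the first claim.

*Converse:* The flags and the functions $\Phi$ are independent of $M$. It suffices to show that, when $n$ uses are flagged,
$$H(Y'^n\mid M,\Phi^n)\ge nb\nu-n(5+cb^{3/4}).\tag{2}$$
Condition on the flags, the message, the states of the unflagged uses, and the key values returned in the flagged uses. These are independent of the source variables and the functions $\Phi$ in the flagged uses. The first actions are now fixed. After illegal inputs are replaced by legal ones, the second actions and the source inputs form an $nb$-cell strategy. Let $\mathbf Z_i\in\mathcal Z^b$ be its output in use $i$, and put $\tilde Y_i=a_{1,i}\oplus\Phi_i(\mathbf Z_i)$.

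Classify each use as invalid, valid with $(a_1',a_2')=(a_1,a_2)$, or valid otherwise. The classification has entropy at most $n\log3$. In the first class $Y_i'$ is fresh uniform noise, and in the second $Y_i'=\tilde Y_i$. The third class requires guessing a key, so its expected size is at most $n/(b\nu)$. Conditioning on the classification gives
$$H(Y'^n|\Phi^n)\ge H(\tilde Y^n|\Phi^n)-3n.$$

For a fixed $\mathbf z^n$, the probability over $\mathbf Z^n$ and $\Phi^n$ that $\Phi_i(\mathbf Z_i)=\Phi_i(\mathbf z_i)$ for all $i$ is at most
$$\sum_{\mathcal I\subseteq[n]}P_{\mathcal I}(\mathbf z_{\mathcal I})\,2^{-b\nu(n-|\mathcal I|)},$$
where $P_{\mathcal I}$ is the law of $\mathbf Z_{\mathcal I}$. Let $\mathcal J=\mathcal J(\mathbf Z^n)$ index the largest term. Then

$$\begin{aligned}
H(\tilde Y^n|\Phi^n)&\overset{(a)}\ge\mathbb E\big[-\log P_{\mathcal J}(\mathbf Z_{\mathcal J})+b\nu(n-|\mathcal J|)\big]-n\\
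&\overset{(b)}\ge H(\mathbf Z_{\mathcal J}|\mathcal J)+b\nu(n-\mathbb E|\mathcal J|)-2n\\
&\overset{(c)}\ge bH^*\,\mathbb E|\mathcal J|+b\nu(n-\mathbb E|\mathcal J|)-2n-cnb^{3/4},
\end{aligned}$$

where

- (a) is Jensen's inequality over $\Phi^n$, the sum having $2^n$ terms;
- (b) holds because $2^{-n}P_{\mathcal I}(\mathbf z_{\mathcal I})$ is a probability distribution on the pairs $(\mathcal I,\mathbf z_{\mathcal I})$;
- (c) applies Lemma 1 to each event $\{\mathcal J=\mathcal I\}$, and uses $H(\mathcal J)\le n$ and the concavity of $\delta^{1/4}$.

When $\nu\le H^*$, this proves (2). Fano's inequality gives the second claim. ∎

## IV. Sources That Test Permutations

### A. Subgroup Tests

A *test* consists of a finite set $\mathcal K$ of words in the free group on $\gamma_1,\dots,\gamma_k$, and a family $\mathcal P$ of subsets of $\mathcal K$. Permutations $\pi_1,\dots,\pi_k$ of $[n]$ define a homomorphism $w\mapsto\pi(w)$ with $\pi(\gamma_j)=\pi_j$. A point $i$ *passes* if
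$$\{w\in\mathcal K:\pi(w)i=i\}\in\mathcal P.$$
The *value* of the test is the supremum of the fraction of passing points, over all $n$ and all permutations.

**Theorem 4 (Bowen, Chapman, Lubotzky and Vidick [14], [15]).** *There is an algorithm that maps each Turing machine to a test whose value is $1$ if the machine halts, and is less than $1$ otherwise.*

In [14] this quantity is called the sofic value, and a test draws one of finitely many such conditions at random. We require all the conditions of positive probability at once. This does not change whether the value is 1.

### B. Problem Setup

The following example explains the construction.

**Example 1 (A wire).** Two terminals hold independent random strings. Each must commit to a second string, and must later emit a hash of its pair. The hash function is indexed by a point of a grid. After the commitments, nature gives one terminal its row and the other its column, and each chooses the remaining coordinate.

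Neither terminal can steer its hash, since the index is unknown when it commits. But each can commit to the other's string. They can then choose the same index and emit the same hash, which halves their joint entropy. The full saving requires hashes of equal length, so the length can carry a label that both ends must agree on.

Fix a test. Let $\mathcal B$ be the set of reduced words of length at most $\rho$, with $\rho$ large enough that $\mathcal K\subseteq\mathcal B$. A *chart* is a map
$$\lambda:\mathcal B\to\{\pm1\}\times[2|\mathcal K|+1]\quad\text{such that}\quad\{w\in\mathcal K:\lambda(w)=\lambda(1)\}\in\mathcal P.$$
Its *sign* is the first component of $\lambda(1)$. If there is no chart, the test has value 0. We assume there is one. Negating all first components then gives charts of both signs.

Each cell has $2k$ *terminals*: a *tail* and a *head* for each $j\in[k]$. Let $\mathcal B_j=\{w\in\mathcal B:w\gamma_j\in\mathcal B\}$. A chart assigns the *tags*
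$$\big(j,(\lambda(w\gamma_j))_{w\in\mathcal B_j}\big)\ \text{ to tail }j,\qquad\big(j,(\lambda(w))_{w\in\mathcal B_j}\big)\ \text{ to head }j.$$
Number all possible tags $1,\dots,L/2$. The even integer $L$ depends only on the test.

The source has three further parameters: a power of two $m$, an even integer $r$ with $q=2^r$, and a family $g$ of functions
$$g_{d,\ell}:[q]^{2L}\to[q]^\ell,\qquad d\in[m]^2,\ \ell\in[L].$$
A cell operates as follows.

- *Early state:* each terminal $t$ receives a uniform string $E_t\in[q]^L$.
- *Action:* each terminal is given a string $\hat E_t\in[q]^L$. Its *view* is $V_t=(E_t,\hat E_t)$ for a tail and $V_t=(\hat E_t,E_t)$ for a head.
- *Late state:* each terminal receives a uniform *line* $\sigma_t\in[m]$, and each tail a uniform *sign* $\beta_t\in\{\pm1\}$. All these variables are independent.
- *Legal input:* a chart whose sign is that of the cell's first tail, a sign $\beta_t$ for each head, and an index $D_t\in[m]^2$ for each terminal. For a tail the first coordinate of $D_t$ must equal $\sigma_t$. For a head the second coordinate must equal $\sigma_t$.
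- *Output:* the *level* $\ell_t\in[L]$ is the number of the tag of $t$, plus $L/2$ if $\beta_t=+1$. Terminal $t$ emits $G_t=g_{D_t,\ell_t}(V_t)$, together with $(L-\ell_t)r/2$ fresh uniform bits taken from the noise.

### C. Minimum Output Entropy

**Theorem 5.** *Let $\nu=kLr+k(1+2\log m)+1$.*

1. *If the test has value 1, then $H^*\le\nu-1$ for every $(m,r,g)$.*
2. *If the test has value less than 1, then $H^*\ge\nu$ for some $(m,r,g)$.*

*Proof. Achievability:* Take permutations of $[n]$ for which at most $\delta n$ points fail. Wire tail $j$ of cell $i$ to head $j$ of cell $\pi_j(i)$. Give each terminal the early string of its partner, so that partners have equal views. On a wire with tail $t$ and head $u$, choose $D_t=D_u=(\sigma_t,\sigma_u)$ and $\beta_u=\beta_t$.

Colour $[n]$ greedily with $2|\mathcal K|+1$ colours, so that $i$ and $\pi(w)i$ have different colours whenever $w\in\mathcal K$ and $\pi(w)i\ne i$. Label each cell by the sign of its first tail and its colour. At a passing cell $i$, let $\lambda_i(w)$ be the label of $\pi(w)i$. This is a legal chart. At a failing cell use any legal chart.

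The late states have entropy $nk(1+2\log m)$, and they determine all levels. On a wire between passing cells the tags agree, so the two ends emit the same hash. Given the late states, such a wire contributes at most $\ell r+(L-\ell)r=Lr$ bits. There are at most $2k\delta n$ other wires, each contributing at most $2Lr$ bits. Letting $\delta\to0$ proves part 1.

*Converse:* Part 2 is proved in Section V. ∎

*Proof of Theorem 2.* By decreasing $\epsilon$ we may assume that $1/\epsilon$ is an integer. Suppose the algorithm exists. Given a Turing machine, form its test by Theorem 4. If there is no chart, the machine does not halt.

Otherwise, for every $(m,r,g)$ and every $b\ge1/\epsilon$, form the channel of Theorem 3 with $\nu$ as in Theorem 5 and $p=1/(\epsilon b)$. Run the algorithm on all these channels in parallel.

If the machine halts, every one of them has $C\ge pb=1/\epsilon$, so none is accepted. If it does not halt, some $(m,r,g)$ has $H^*\ge\nu$. For this triple and large $b$,
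$$C\le\frac{5+cb^{3/4}}{\epsilon b}\le\epsilon,$$
so some channel is accepted. The non-halting machines would thus be recursively enumerable, which is false. ∎

## V. Strategies of Low Entropy Are Wirings

We assume that $H^*<\nu$ for all $(m,r,g)$, and show that the test has value 1. **In this section logarithms and entropies are to base $q$.**

### A. Choice of Parameters

The following lemma is proved in Appendix B.

**Lemma 2.** *Fix positive integers $L,s,m$, and let $\kappa=(2L+1)s$. For all large $q$ there is a family $g$ with the following property. For $\ell\in[L]$ and a distribution $\mu$ on $[q]^{2L}$, call an index $d$ weak for $v$ if*
$$-\log\mu\{v':g_{d,\ell}(v')=g_{d,\ell}(v)\}<\min\{-\log\mu(v),\ell\}-2/s.$$
*Then for every $\ell$ and $\mu$, the points with at least $\kappa$ weak indices have total $\mu$-probability at most $1/s$.*

For each $s$, choose $m\ge s\kappa$. Then choose $r\ge s\log_2m$ large enough for Lemma 2, and take its family $g$. By assumption there are an $n=n(s)$ and an $n$-cell strategy with
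$$H(Z^n)\le NL+o(N),\qquad N=kn.\tag{3}$$
There are $N$ tails and $N$ heads. Here and below, $o(N)$ means $N$ times a quantity that vanishes as $s\to\infty$. The views are functions of $E^n$.

A *run* is a random vector that has the law of $B^n$ and is independent of $E^n$. Feeding it to the strategy produces signs, levels and indices. We will consider several runs with the same $E^n$, and hence the same views. They may be coupled in any way, even through $E^n$, provided each one alone is independent of $E^n$.

Let $\Theta$ list the levels of all terminals in a fixed number of runs. Then $H(\Theta)=O(N\log L)=o(N)$. The early strings are independent and uniform, so every set $T$ of terminals determined by $\Theta$ satisfies
$$H(V_T|\Theta)\ge H(E_T|\Theta)\ge L\,\mathbb E|T|-o(N).\tag{4}$$
Call $T$ *closed* if
$$H(V_T|\Theta)\le L\,\mathbb E|T|+o(N).$$
Adding runs to $\Theta$ preserves closedness. By (4) and the submodularity of entropy, the union and the intersection of two closed sets are closed.

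We also use an elementary bound. If a variable takes at most $q^a$ values, its conditional self-information $\imath$ satisfies $P(\imath>a+z)\le q^{-z}$. Hence
$$\mathbb E(\imath-a)^+\le\log e=o(1).\tag{5}$$

### B. Closed Sets

Let $\Theta$ include a given run, with levels $\ell_t$. Let $\Omega$ be randomness independent of $E^n$ and the runs in $\Theta$ taken together. Let $\prec$ be an order on the terminals, determined by $(\Theta,\Omega)$, along which $\ell_t$ does not increase. Write $\mu_t$ for the conditional law of $V_t$ given $(V_{\prec t},\Theta,\Omega)$, and put
$$\imath_t=-\log\mu_t(V_t),\qquad\bar\imath_t=\min\{\imath_t,2L\}.$$

**Lemma 3.** *Each set $T_a=\{t:\ell_t\ge a\}$, $a\in[L]$, is closed. Moreover,*
$$\mathbb E\sum_t\min\{\bar\imath_t,\,2L-\bar\imath_t\}=o(N).\tag{6}$$

Thus most views are either nearly determined by the earlier views or nearly uniform given them.

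*Proof.* Let $D$ list the indices in the given run. Then

$$\begin{aligned}
H(Z^n)-\tfrac12\mathbb E\sum_t(L-\ell_t)&\overset{(a)}\ge\sum_tH(G_t|V_{\prec t},\Theta,\Omega,D)\\
&\overset{(b)}\ge\sum_t\mathbb E\big[-\log\mu_t\{v:g_{D_t,\ell_t}(v)=G_t\}\big]-H(D)\\
&\overset{(c)}\ge\mathbb E\sum_t\min\{\bar\imath_t,\ell_t\}-o(N).
\end{aligned}$$

- For (a), condition on $(\Theta,\Omega,D)$, remove the independent noise bits, and apply the chain rule. The earlier hashes are then functions of the earlier views.
- For (b), the $t$-th expectation exceeds the $t$-th entropy by an expected divergence. By data processing this is at most $I(V_t;D|V_{\prec t},\Theta,\Omega)$. These terms sum to at most $H(D)$.
- For (c), we have $H(D)\le4N\log m=o(N)$. It remains to show that, in expectation, $D_t$ is weak for only $o(N)$ terminals. Here weakness refers to $V_t$, $\mu_t$ and $\ell_t$.

Call $t$ *exceptional* if it has at least $\kappa$ weak indices. By Lemma 2 the expected number of these is at most $2N/s$. Call any other terminal *lucky* if its line $\sigma_t$ permits a weak index, and let $N'$ count the lucky terminals.

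The weak indices are determined by $(E^n,\Theta,\Omega)$. Given these, the line of a lucky terminal has at most $\kappa$ possible values. The vector $\sigma$ of all lines is uniform and independent of $(E^n,\Omega)$. Therefore
$$2N\log m-H(\Theta)\le H(\sigma|E^n,\Theta,\Omega)\le2N\log2+2N\log m-\mathbb EN'\log(m/\kappa).$$
So $\mathbb EN'\le(2N\log2+H(\Theta))/\log s=O(N/\ln s)$, which proves (c).

For $0\le x\le2L$ and $1\le\ell\le L$, checking the cases $x\le\ell$ and $x\ge\ell$ gives
$$\min\{x,\ell\}\ge\frac{\ell x+\min\{x,2L-x\}}{2L}.$$
Each $T_a$ is an initial segment of the order. Hence
$$\mathbb E\sum_t\ell_t\imath_t=\sum_aH(V_{T_a}|\Theta),\qquad\sum_t\ell_t=\sum_a|T_a|.$$
Combining these facts with (5), we obtain
$$H(Z^n)\ge NL+\frac1{2L}\sum_a\big[H(V_{T_a}|\Theta)-L\,\mathbb E|T_a|\big]+\frac1{2L}\mathbb E\sum_t\min\{\bar\imath_t,2L-\bar\imath_t\}-o(N).$$
Each bracket is at least $-o(N)$ by (4). Comparison with (3) proves both claims. ∎

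### C. Tails and Heads Have the Same Statistics

**Lemma 4.** *Take any three runs and any triple in $[L]^3$. The expected number of tails with this triple of levels differs from the expected number of such heads by $o(N)$.*

*Proof.* Let $\Theta$ list the levels of the three runs. Let $\Omega=(\omega_t)$ assign fresh independent uniform numbers in $[0,1]$ to the tails. Group the terminals into classes by their triples, and order the classes in decreasing lexicographic order. Within a class, put the tails first, by increasing $\omega_t$, and then the heads. Lemma 3 applies to this order and the first run.

Fix a triple. Let $\mathcal Q$ be its class, $\mathcal Q^-$ the set of tails in $\mathcal Q$, and $T$ the union of the earlier classes. Both $T$ and $T\cup\mathcal Q$ are unions of intersections of sets $T_a$ from the three runs, so both are closed. With (4), this gives
$$\mathbb E\sum_{t\in\mathcal Q}\imath_t=H(V_{T\cup\mathcal Q}|\Theta)-H(V_T|\Theta)\le L\,\mathbb E|\mathcal Q|+o(N).\tag{7}$$

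We next show that a typical tail's own string is nearly uniform given the earlier views. Let
$$\jmath_t=-\log P(E_t|V_{\prec t},\Theta,\Omega)\le\imath_t.$$
We claim that
$$\mathbb E\sum_{t\in\mathcal Q^-}(L-\jmath_t)=o(N).\tag{8}$$

Fix an integer $z$, and form $z$ further runs with fresh lines. In the $j$-th of them, tail $t$ has sign $+1$ exactly when the $j$-th binary digit of $\omega_t$ is 0. The tails that have sign $+1$ in at least one of these runs form the set
$$\mathcal U=\{t:\omega_t<1-2^{-z}\}.$$
In any run the terminals of sign $+1$ form the closed set $T_{L/2+1}$. Let $T'$ be the union of $T$ with these $z$ closed sets, and let $\Theta'$ list the levels of all $z+3$ runs. Then $T'$ is closed, contains $T\cup\mathcal U$, and is disjoint from $\mathcal F=\mathcal Q^-\setminus\mathcal U$. Since $\Theta'$ determines $\mathcal U$, (4) gives

$$\begin{aligned}
H(E_{\mathcal F}|V_{T\cup\mathcal U},\Theta,\mathcal U)&\ge H(E_{\mathcal F}|V_{T'},\Theta')\\
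&\ge H(E_{\mathcal F\cup T'}|\Theta')-H(V_{T'}|\Theta')\\
&\ge L\,\mathbb E|\mathcal F|-o(N).
\end{aligned}$$

For a value $\theta$ of $\Theta$ and a set $\mathcal A$ of tails, define
$$\psi_t(\mathcal A)=L-H(E_t|V_{T\cup\mathcal A},\Theta=\theta).$$
This lies in $[0,L]$ and is nondecreasing in $\mathcal A$. The set $\mathcal U$ is independent of $(E^n,\Theta)$, so subadditivity of entropy yields
$$\mathbb E\sum_{t\in\mathcal Q^-}\mathbf 1_{\{t\notin\mathcal U\}}\,\psi_t(\mathcal U\setminus\{t\})=o(N).$$
The indicator has mean $2^{-z}$ and is independent of $(\Theta,\mathcal U\setminus\{t\})$. For fixed $z$ it may therefore be dropped.

If $t\in\mathcal U$, every tail of $\mathcal Q$ preceding $t$ lies in $\mathcal U\setminus\{t\}$. So the left side of (8), which is nonnegative, is at most $2^{-z}LN+o(N)$. As $z$ is arbitrary, (8) follows.

By (5), (8) and Markov's inequality, only $o(N)$ tails of $\mathcal Q$ have $\imath_t<L/2$, in expectation. Every other tail satisfies
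$$2L-\bar\imath_t\le3\min\{\bar\imath_t,2L-\bar\imath_t\}.$$
Now (6) gives
$$\mathbb E\sum_{t\in\mathcal Q^-}\imath_t\ge2L\,\mathbb E|\mathcal Q^-|-o(N).$$
By (7), $2\,\mathbb E|\mathcal Q^-|\le\mathbb E|\mathcal Q|+o(N)$. So in each of the $L^3$ classes, the expected number of tails is at most the expected number of heads plus $o(N)$. Both totals equal $N$, so all these inequalities are equalities up to $o(N)$. ∎

### D. Recovering the Wires

We use the following form of the Friedgut–Kalai–Naor theorem [17]. If $f:\{\pm1\}^N\to\{\pm1\}$ has Fourier weight at least $1-\delta$ on degree one, then it differs from some coordinate, or the negative of some coordinate, with probability $O(\delta)$. The implied constant is absolute.

**Lemma 5.** *There is a map $\tau$ from heads to tails, depending only on $E^n$, with two properties. The expected number of tails outside its range is $o(N)$. In a run, the expected number of heads $u$ with $\ell_u\ne\ell_{\tau(u)}$ is $o(N)$.*

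*Proof.* Fix a value of $E^n$ and a head $u$. Let $F_u:\{\pm1\}^N\to[-1,1]$ be the mean of $\beta_u$ over the lines, as a function of the tail signs. Let $W_j$ be its Fourier weight on degree $j$, averaged over $u$ and $E^n$. Then $\sum_jW_j\le1$.

Take two runs, jointly independent of $E^n$, with independent lines. Let their tail signs have correlation $\alpha$, independently from tail to tail. By Lemma 4, the mean product of the two signs is the same at heads as at tails, up to $o(1)$. That is,
$$\sum_jW_j\alpha^j=\alpha+o(1).$$
The choice $\alpha=0$ gives $W_0=o(1)$. The choice $\alpha=1/2$ then gives
$$\tfrac12\le\tfrac12W_1+\tfrac14(1-W_1)+o(1),$$
so $W_1=1-o(1)$.

Let $F_u^{(1)}$ be the degree-one part of $F_u$, and put
$$\delta_u=1-\|F_u^{(1)}\|_2^2=\mathbb E\big[(\beta_u-F_u^{(1)})^2\,\big|\,E^n\big].$$
The average of $\delta_u$ is $o(1)$. The Boolean function $f_u=\operatorname{sign}F_u^{(1)}$ is pointwise at least as close to $F_u^{(1)}$ as $\beta_u$ is. So it has degree-one weight at least $1-\delta_u$. It also differs from $\beta_u$ with probability at most $\delta_u$.

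By [17], there are a tail $\tau(u)$ and a sign $\eta_u$, both depending only on $E^n$, such that in every run
$$\mathbb E\,\#\{u:\beta_u\ne\eta_u\beta_{\tau(u)}\}=o(N).\tag{9}$$

Now take a first run, with levels $\ell$, and any set $\mathcal M$ of tails determined by it and $E^n$. Let the second run be independent of both. Obtain the third run from the second by flipping the signs on $\mathcal M$. This is again a run.

A tail has different signs in the last two runs exactly when it lies in $\mathcal M$. By (9), with $o(N)$ exceptions, a head $u$ has different signs exactly when $\tau(u)\in\mathcal M$. Lemma 4 therefore gives, for each $a\in[L]$,
$$\mathbb E\,\#\{u:\ell_u=a,\ \tau(u)\in\mathcal M\}=\mathbb E\,\#\{t\in\mathcal M:\ell_t=a\}+o(N).$$
Take $\mathcal M$ to be the complement of the range of $\tau$, and sum over $a$. This gives the first property. Take $\mathcal M$ to be the tails with $\ell_t\ne a$, for each $a$ in turn. This gives the second. ∎

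### E. Completing the Converse

All counts below are in expectation. The number of heads that share their image under $\tau$ with another head is at most twice the number of tails outside the range. A head mapped to a tail of a different generator always has a different level from that tail. By Lemma 5 we may discard both kinds of head at a cost of $o(n)$.

For the remaining heads, set $\pi_j(i)=i'$ when $\tau$ maps head $j$ of cell $i'$ to tail $j$ of cell $i$. Extend these partial injections to permutations of $[n]$. They depend only on $E^n$.

Take a run, and let $\lambda_i$ be the chart at cell $i$. Equal levels imply equal tags. So all but $o(n)$ pairs $(i,j)$ satisfy
$$\lambda_i(w\gamma_j)=\lambda_{\pi_j(i)}(w)\qquad\text{for all }w\in\mathcal B_j.\tag{10}$$
Call a cell *consistent* if (10) holds on every edge within distance $\rho$ of it in the graph of the permutations. This graph has degree at most $2k$, so only $o(n)$ cells are inconsistent. At a consistent cell, we can remove the letters of a reduced word one at a time from the right, using (10) forwards or backwards. This gives
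$$\lambda_i(w)=\lambda_{\pi(w)i}(1)\qquad\text{for all }w\in\mathcal B.\tag{11}$$

Given $E^n$, the signs of the charts are independent and uniform, because they are the signs of the first tails. Suppose that point $i$ fails the test. With probability at least $2^{-|\mathcal K|}$, every cell $\pi(w)i\ne i$ with $w\in\mathcal K$ has the sign opposite to that of $i$. If $i$ were also consistent, (11) would give
$$\{w\in\mathcal K:\pi(w)i=i\}=\{w\in\mathcal K:\lambda_i(w)=\lambda_i(1)\}\in\mathcal P,$$
which contradicts its failure. Hence
$$2^{-|\mathcal K|}\,\mathbb E\,\#\{\text{failing points}\}\le\mathbb E\,\#\{\text{inconsistent cells}\}=o(n).$$
So there are permutations with an arbitrarily small fraction of failing points, and the test has value 1. This completes the proof of Theorem 5, and with it that of Theorem 2. ∎

## VI. Conclusion

An encoder that probes each state once has a single-letter capacity, however it adapts its probes. When it may probe in two rounds, no algorithm gives even a rough estimate of the capacity. The second probing action is chosen after part of the state sequence is known and before the rest is revealed. Such a choice can link channel uses into arbitrary finite graphs, and optimizing over those graphs is undecidable.

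The following questions remain open.

1. Our alphabets grow with the instance. Is there a single two-round probing channel whose capacity is an uncomputable number? What happens for binary alphabets?
2. Theorem 2 concerns rounds in which all actions are chosen together. Does it persist if the encoder may interleave first and second probes freely?
3. Which classes of rewritable memories exclude the wiring of Section V and admit a multi-stage capacity formula?

## Appendix A: Proof of Lemma 1

Marton's inequality [18] states that a product law $P$ on $n$ coordinates can be coupled with any law $\tilde P$ so that the expected Hamming distance is at most $\sqrt{nD(\tilde P\|P)/2}$, with the divergence in nats.

Let $\tilde P$ be the law of $(E^n,B^n,\Xi^n)$ given $\mathcal E$. Its divergence from the true law is $n\delta$. The chain rule splits this into three nonnegative terms. Apply Marton's coupling three times, using independent auxiliary randomness:

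- generate $\tilde E^n$ from $E^n$;
- generate $\tilde B^n$ from $(B^n,\tilde E^n)$;
- generate $\tilde\Xi^n$ from $(\Xi^n,\tilde E^n,\tilde B^n)$.

The new triple has law $\tilde P$. By Jensen's inequality, the expected fraction of cells in which the two triples differ is at most $3\sqrt{\delta/2}$. Let $\tilde Z^n$ be the output of the given strategy on the new triple.

On the true states, use the actions $A^n(\tilde E^n)$ and the inputs $X^n(\tilde E^n,\tilde B^n)$, replacing any illegal input by a legal one. Call the output $Z'^n$. Fixing the auxiliary randomness and the states outside $\mathcal I$ turns this into an $|\mathcal I|$-cell strategy. Hence
$$H(Z'_{\mathcal I})\ge|\mathcal I|H^*.$$

The outputs $Z_i'$ and $\tilde Z_i$ agree wherever the two triples agree. Put $\theta_i=P(Z_i'\ne\tilde Z_i)$. The binary entropy of $\theta$ is at most $2\sqrt\theta$, so Fano's inequality gives
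$$H(Z'_{\mathcal I}|\tilde Z_{\mathcal I})\le(2+\log|\mathcal Z|)\sum_i\sqrt{\theta_i}\le c\,n\,\delta^{1/4}.$$
Since $H(\tilde Z_{\mathcal I})=H(Z_{\mathcal I}|\mathcal E)$, the lemma follows. ∎

## Appendix B: Proof of Lemma 2

Logarithms are to base $q$. Choose all values of all the functions $g_{d,\ell}$ independently and uniformly, and let $K=L\kappa+1$. We first show that, for large $q$, the following holds with positive probability.

$(*)$ Take any $\ell$, any distinct indices $d_1,\dots,d_\kappa$, any integer $1\le z\le q^{\ell-1/s}$, and any sets $\mathcal A_1,\dots,\mathcal A_\kappa\subseteq[q]^\ell$ of size $z$. Then fewer than $Kz$ points $v$ satisfy $g_{d_j,\ell}(v)\in\mathcal A_j$ for all $j$.

A given point satisfies these conditions with probability at most $q^{-\kappa/s}=q^{-2L-1}$, independently of the other points. So the probability that some $Kz$ of the $q^{2L}$ points do is at most $q^{-Kz}$. There are at most $q^{L\kappa z}$ choices of the sets. The probability that $(*)$ fails is therefore at most
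$$Lm^{2\kappa}\sum_{z\ge1}q^{-z},$$
which is less than 1 for large $q$.

Fix a family satisfying $(*)$, and fix $\ell$ and $\mu$. Suppose $v$ has $\kappa$ weak indices, and put $h=\min\{-\log\mu(v),\ell\}$. Then $h>2/s$. Let $y$ be the multiple of $1/s$ in $[h-2/s,\,h-1/s)$. We have
$$0<y<\ell-1/s,\qquad\mu(v)<q^{-y-1/s}.$$
For each weak index $d$, the value $g_{d,\ell}(v)$ has probability greater than $q^{-y}$ under $\mu$. There are at most $\lfloor q^y\rfloor$ such values.

By $(*)$, each choice of $y$ and of $\kappa$ indices accounts for at most $Kq^y$ points. The total probability of all points with at least $\kappa$ weak indices is thus at most
$$Ls\cdot m^{2\kappa}\cdot Kq^{-1/s}.$$
This bound does not depend on $\mu$, and it is below $1/s$ for large $q$. ∎
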